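\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\1}{\mathds{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dps}{\displaystyle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Classical DFT: Bounds by Particle Insertion]{Classical Density Functional Theory: Universal Bounds by Particle Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the local upper bound of Jex, Lewin and Madsen on the free energy of strongly repulsive classical particles with prescribed density. One trial state covers both ensembles, all dimensions and all temperatures. This includes the canonical case at positive temperature in dimension $d\geq2$, which they left as a conjecture.
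\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Classical density functional theory describes an inhomogeneous fluid through the least free energy compatible with a one-particle density $\rho$~\cite{Evans}. This quantity is denoted by $F_T[\rho]$ when the number of particles is fixed and by $G_T[\rho]$ when it may fluctuate. Its rigorous study at temperature $T>0$ goes back to Chayes, Chayes and Lieb~\cite{CCL}. Neither functional is explicit, and one would like to compare them with integrals of functions of $\rho(x)$. Such \emph{local bounds} enter, for instance, the proof of the local density approximation in~\cite{JLM2}.

If the pair potential $w$ is integrable, independent particles give a local upper bound. If $w$ diverges like $|x|^{-\alpha}$ at the origin with $\alpha\geq d$, their energy is infinite. One then has to keep the particles apart without changing $\rho$.

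This problem was solved by Jex, Lewin and Madsen~\cite[Theorem~11]{JLM}, whose proof is the only one we know of. It uses three different trial states. For $d=1$ the line is cut into intervals of mass $1/2$. The grand-canonical bound rests on a refinement of the Besicovitch covering lemma. The canonical bound at $T=0$ rests on an optimal transport theorem of Colombo, Di~Marino and Stra~\cite{CDS}, followed by a packing argument and by the Hardy--Littlewood maximal inequality (or a clustering argument if $\alpha=d$). In the canonical case with $T>0$ and $d\geq2$, the same authors obtained a weaker bound containing a nonlocal term, and conjectured that this term can be removed~\cite[Theorem~12]{JLM}.

In this paper we replace the three constructions by one, which also proves the conjecture. We insert the particles one at a time, each with law $\rho/\int\rho$. An explicit formula couples the new particle to the previous ones so that it avoids a neighborhood of each of them, while the joint law stays below \emph{three times the independent law}. This pointwise inequality controls both the entropy and the pair correlation, so no packing argument is needed. The neighborhoods are defined by comparing the two numbers $\rho(x)$ and $\rho(y)$, which makes coverings and maximal functions unnecessary. The complete proof is in Sections~\ref{sec:state} and~\ref{sec:bound}. It uses only Fubini's theorem, the union bound and integrals of powers of $|x|$.

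Several ideas come from earlier work. Forbidding a set of pairs whose sections have small mass is the approach of~\cite{CDS}, and adapting this set to the density is that of~\cite[Section~5]{JLM}. Exchanging coordinates between configurations in order to separate particles at fixed marginals is a standard argument in optimal transport, see for instance~\cite[Theorem~2.4]{BCD}. We perform all the exchanges at once and average them, much as uniform weights are corrected in the theory of fractional graph decompositions~\cite{BKLMO}. Couplings subject to a pointwise upper bound are studied in~\cite{KM}. Finally, our induction has a discrete relative in~\cite{PSSS}, where well-spread random clique factors are built through successive bipartite matchings, with constants depending on the clique size.

\section{Main results}

\subsection{Free energies at given density}
We work in the setting of~\cite{JLM}, in any dimension $d\geq1$.

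\subsubsection{The interaction potential $w$}

\begin{assumption}[on the potential $w$]\label{ass:w}
The function $w:\R^d\to\R\cup\{+\infty\}$ is even and Borel measurable. There are $\kappa>0$, $r_0\geq0$, $0\leq\alpha<\infty$ and $s>d$ such that
\begin{enumerate}
\item $\sum_{1\leq j<k\leq n}w(x_j-x_k)\geq-\kappa n$ for every finite configuration;
\item for all $x\in\R^d$,
\begin{equation}
w(x)\leq\kappa\left(\1(|x|<r_0)\left(\frac{r_0}{|x|}\right)^\alpha+\frac1{1+|x|^s}\right).
\label{eq:w}
\end{equation}
\end{enumerate}
\end{assumption}

The first condition only serves to make the energy well defined. The lower semi-continuity of $w$, assumed in~\cite{JLM}, is not needed.

\subsubsection{The grand-canonical free energy}
A \emph{state} is a sequence $\bP=(\bP_n)_{n\geq0}$ of symmetric non-negative measures on $(\R^d)^n$ whose masses add up to one. We identify absolutely continuous measures with their Lebesgue densities. The density of $\bP$ and its pair density are
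\begin{align*}
\rho_\bP&=\sum_{n\geq1}n\int\rd\bP_n(\cdot,x_2,\dots,x_n),\\
\rho^{(2)}_\bP&=\sum_{n\geq2}n(n-1)\int\rd\bP_n(\cdot,\cdot,x_3,\dots,x_n).
\end{align*}
Its energy and entropy are
$$\cU(\bP)=\sum_{n\geq2}\int\sum_{j<k}w(x_j-x_k)\,\rd\bP_n,\qquad
\cS(\bP)=-\sum_{n\geq0}\int\bP_n\log(n!\,\bP_n),$$
with $\cS(\bP)=-\infty$ unless every $\bP_n$ is absolutely continuous. Let $T\geq0$ and $0\leq\rho\in L^1(\R^d)$, with $\int\rho|\log\rho|<\infty$ if $T>0$. We set
$$\boxed{G_T[\rho]:=\inf_{\rho_\bP=\rho}\big\{\cU(\bP)-T\cS(\bP)\big\},}$$
where the entropy is omitted at $T=0$. We always fix a Borel representative of $\rho$ with values in $[0,\infty)$.

\subsubsection{The canonical free energy}
If $\int\rho=N$ is an integer, we may restrict the infimum to \emph{canonical} states, those with $\bP_n=0$ for all $n\neq N$:
$$\boxed{F_T[\rho]:=\inf_{\substack{\rho_\bP=\rho\\ \bP\text{ canonical}}}\big\{\cU(\bP)-T\cS(\bP)\big\}.}$$

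\subsection{Representability}
Our first result says that any sufficiently thin set of pairs can be forbidden, at the price of a factor $3$ per particle.

\begin{theorem}[States avoiding a set of pairs]\label{thm:state}
Let $0\leq\rho\in L^1(\R^d)$ and let $D\subset\R^d\times\R^d$ be a symmetric Borel set such that
\begin{equation}
\int_{\R^d}\1_D(x,y)\rho(y)\,\rd y\leq\frac14\qquad\text{for all }x\in\R^d.
\label{eq:thin}
\end{equation}
Then there is a state $\bP$ with $\rho_\bP=\rho$ such that
\begin{equation}
\rho^{(2)}_\bP\leq3\,\1_{D^c}\,\rho\otimes\rho
\qquad\text{and}\qquad
n!\,\bP_n\leq(3\rho)^{\otimes n}\quad\text{for all }n\geq0.
\label{eq:state}
\end{equation}
If $\int\rho$ is an integer, $\bP$ can be chosen canonical.
\end{theorem}

The proof is in Section~\ref{sec:state}. For open $D$ and integer mass, \cite[Theorem~4.3]{CDS} provides a state avoiding $D$ with $1$ in place of $1/4$ in~\eqref{eq:thin}, but that state may be singular. What we gain is the pair of pointwise bounds~\eqref{eq:state}.

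For any $\rho\in L^1(\R^d)$, the set $D=\{|x-y|<\delta\}$ satisfies~\eqref{eq:thin} when $\delta$ is small. By~\eqref{eq:mean-field} below, $G_T[\rho]$ and $F_T[\rho]$ are therefore never $+\infty$, and we recover~\cite[Theorem~8]{JLM}.

\subsection{Local upper bounds}
A better choice of $D$ gives our main result, which is proved in Section~\ref{sec:bound}.

\begin{theorem}[Strongly repulsive case $\alpha\geq d$]\label{thm:main}
Let $w$ satisfy Assumption~\ref{ass:w} with $d\leq\alpha<\infty$. Let $T\geq0$ and $0\leq\rho\in L^1(\R^d)$, with $\int\rho|\log\rho|<\infty$ if $T>0$. Then
\begin{align}
G_T[\rho]&\leq C\kappa\int_{\R^d}\rho^2+(\log3)\,T\int_{\R^d}\rho+T\int_{\R^d}\rho\log\rho\nonumber\\
&\qquad+\begin{cases}
\dps C\kappa r_0^\alpha\int_{\R^d}\rho^{1+\frac\alpha d}&\text{for $\alpha>d$,}\\[0.4cm]
\dps C\kappa r_0^d\left(\int_{\R^d}\rho^2+\int_{\R^d}\rho^2\big(\log r_0^d\rho\big)_+\right)&\text{for $\alpha=d$,}
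\end{cases}
\label{eq:main}
\end{align}
where $C$ depends only on $d$, $\alpha$ and $s$. If $\int\rho\in\N$, the same bound holds for $F_T[\rho]$, for all $d\geq1$ and all $T\geq0$.
\end{theorem}

This contains~\cite[Theorem~11]{JLM}, where the canonical statement requires $d=1$ or $T=0$. Explicit constants are given in~\eqref{eq:tail} and~\eqref{eq:core}.

\begin{remark}[The canonical case at $T>0$]\rm
Let $\int\rho\geq2$ and let $R(x)$ be the largest radius such that $\int_{B(x,R(x))}\rho=1$. For $d\geq2$ and $T>0$, the bound on $F_T[\rho]$ in~\cite[Theorem~12]{JLM} has the additional terms $CT\int\rho^2+T\int\rho\log R^d$. The second is the one conjectured there to be superfluous, and Theorem~\ref{thm:main} removes both.

Their sum is non-negative when $C\geq|B_1|$, the volume of the unit ball, so that theorem follows from ours as well. Indeed, $R(x)^d<u$ implies $\int_{B(x,u^{1/d})}\rho\geq1$, hence $\int\rho\,\1(R^d<u)\leq|B_1|\,u\int\rho^2$ by Young's inequality. Integrating against $\rd u/u$ on $(0,1)$ gives $\int\rho\,(\log R^d)_-\leq|B_1|\int\rho^2$.
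\end{remark}

\subsection{The hard-core case}
Theorem~\ref{thm:state} also applies when $w$ may be infinite for $|x|<r_0$ and satisfies~\eqref{eq:w} elsewhere. If $\int_{B(x,r_0)}\rho\leq1/4$ for all $x$, we can take $D=\{|x-y|<r_0\}$. Then~\eqref{eq:mean-field} and Young's inequality give the upper bound
$$C\kappa\int_{\R^d}\rho^2+T\int_{\R^d}\rho\log(3\rho)$$
in both ensembles. We do not address densities close to the packing density, for which we refer to~\cite[Theorem~14]{JLM}.

\section{Proof of Theorem~\ref{thm:state}}\label{sec:state}

The following lemma will be used to insert one particle.

\begin{lemma}[Exchange of partners]\label{lem:exchange}
Let $(X,\nu)$ and $(Y,\mu)$ be probability spaces. Let $E\subset X\times Y$ be a measurable set all of whose sections, in either variable, have measure at most $1/4$. Then there is a measurable function $g$ with $0\leq g\leq3\,\1_{E^c}$ and
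\begin{equation}
\int_Xg(x,y)\,\rd\nu(x)=1\quad\text{for all }y,\qquad
\int_Yg(x,y)\,\rd\mu(y)=1\quad\text{for all }x.
\label{eq:marginals}
\end{equation}
\end{lemma}

The idea is to start from $\nu\otimes\mu$ and let each forbidden pair $(x,y)$ exchange partners with a random allowed pair $(x',y')$, chosen so that $(x,y')$ and $(x',y)$ are both allowed.

\begin{proof}
Write $a=\1_E$ and $b=1-a$, and let
$$q(x,y):=\iint b(x,y')\,b(x',y)\,b(x',y')\,\rd\nu(x')\,\rd\mu(y').$$
Each of the three factors vanishes on a set of measure at most $1/4$, so $q\geq1/4$. Define
$$h(x,y;x',y'):=\frac{a(x,y)\,b(x,y')\,b(x',y)\,b(x',y')}{q(x,y)}$$
and
\begin{multline*}
g(x,y):=1+\iint\Big[-h(x,y;x',y')+h(x,y';x',y)\\
+h(x',y;x,y')-h(x',y';x,y)\Big]\,\rd\nu(x')\,\rd\mu(y').
\end{multline*}
The bracket is bounded and changes sign under $x\leftrightarrow x'$, as well as under $y\leftrightarrow y'$. This proves~\eqref{eq:marginals}.

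Write $g=1-I_1+I_2+I_3-I_4$, where $I_1,\dots,I_4\geq0$ are the integrals of the four copies of $h$, in the order displayed. By the definition of $q$ we have $I_1=a$. The other three copies are bounded by $4b(x,y)$ times $a(x,y')$, $a(x',y)$ and $a(x',y')$, respectively. Each of these last functions has integral at most $1/4$, so $I_2,I_3,I_4\leq b$. Hence $g=b+I_2+I_3-I_4$ lies between $0$ and $3b$.
\end{proof}

We now prove the theorem. Let $m=\int\rho$. If $m=0$ we take the vacuum $\bP_0=1$. Otherwise we put $\mu=\rho/m$.

\medskip

\noindent\textbf{Step 1. Inserting the particles.}
For every integer $1\leq n\leq m+1$ we construct a probability density $\bQ_n$ on $(\R^d)^n$ such that
\begin{enumerate}
\item[(i)] every one-particle marginal of $\bQ_n$ equals $\mu$;
\item[(ii)] every two-particle marginal of $\bQ_n$ is at most $3\,\1_{D^c}\,\mu\otimes\mu$;
\item[(iii)] $\bQ_n\leq(3\mu)^{\otimes n}$.
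\end{enumerate}
We start with $\bQ_1=\mu$. Given $\bQ_n$ with $n\leq m$, write $\mathbf x=(x_1,\dots,x_n)$ and consider
$$E=\big\{(\mathbf x,y)\in(\R^d)^n\times\R^d\ :\ (x_j,y)\in D\text{ for some }j\big\}.$$
For fixed $\mathbf x$, the section of $E$ has $\mu$--measure at most $n/(4m)\leq1/4$, by~\eqref{eq:thin} and the union bound. For fixed $y$, the section has $\bQ_n$--measure at most $n/(4m)$ as well, because each $x_j$ has law $\mu$ and $D$ is symmetric. We apply Lemma~\ref{lem:exchange} with $\nu=\bQ_n$ and set
$$\bQ_{n+1}(\mathbf x,y):=g(\mathbf x,y)\,\bQ_n(\mathbf x)\,\mu(y).$$
By~\eqref{eq:marginals}, $\mathbf x$ still has law $\bQ_n$ and $y$ has law $\mu$. This gives (i), and also (ii) for the pairs $(x_j,x_k)$, whose law has not changed. Moreover,
$$\bQ_{n+1}(\mathbf x,y)\leq3\,\1_{D^c}(x_j,y)\,\bQ_n(\mathbf x)\,\mu(y)\qquad\text{for }j=1,\dots,n.$$
This gives (iii). Integrating over the $x_k$ with $k\neq j$ gives (ii) for the pair $(x_j,y)$, and the induction is complete.

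Properties (i)--(iii) survive averaging over permutations of the variables, so we may take each $\bQ_n$ symmetric. We also set $\bQ_0=1$.

\medskip

\noindent\textbf{Step 2. Adjusting the mass.}
Write $m=N+t$ with $N\geq0$ an integer and $0\leq t<1$. As in~\cite[Remark~5]{JLM}, we mix two consecutive particle numbers:
$$\bP_N=(1-t)\,\bQ_N,\qquad\bP_{N+1}=t\,\bQ_{N+1},\qquad\bP_n=0\text{ otherwise.}$$
This state is canonical if $t=0$. By (i) its density is $(N+t)\mu=\rho$. The first bound in~\eqref{eq:state} follows from (ii) and
$$(1-t)N(N-1)+t(N+1)N=N^2+2tN-N\leq m^2.$$
The second follows from (iii), since $N!\leq m^N$ and $t(N+1)\leq m$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:bound}

\noindent\textbf{Step 1. Free energy of the trial state.}
Let $D$ and $\bP$ be as in Theorem~\ref{thm:state}. When $T>0$, the second bound in~\eqref{eq:state} gives
$$-\cS(\bP)\leq\sum_{n\geq1}\int\sum_{j=1}^n\log\big(3\rho(x_j)\big)\,\rd\bP_n=\int_{\R^d}\rho\log(3\rho).$$
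Since $\cU(\bP)=\frac12\iint w(x-y)\rho_\bP^{(2)}(x,y)\,\rd x\,\rd y$, the first bound in~\eqref{eq:state} then yields
\begin{equation}
G_T[\rho]\leq\frac32\iint_{D^c}w_+(x-y)\rho(x)\rho(y)\,\rd x\,\rd y+T\int_{\R^d}\rho\log(3\rho),
\label{eq:mean-field}
\end{equation}
where $w_+=\max(w,0)$. If $\int\rho\in\N$, the state is canonical and the same holds for $F_T[\rho]$. It remains to choose $D$ and to estimate the double integral.

\medskip

\noindent\textbf{Step 2. The forbidden pairs.}
Put
$$\gamma=1+\frac\alpha d,\qquad A=4\gamma|B_1|,\qquad\ell(x)=\big(A\rho(x)\big)^{-\frac1d}\in(0,\infty],$$
and let $D$ be the symmetric Borel set of all $(x,y)$ such that
\begin{equation}
\boxed{\min\{\rho(x),\rho(y)\}>A^{\frac\alpha d}\,|x-y|^\alpha\max\{\rho(x),\rho(y)\}^\gamma.}
\label{eq:D}
\end{equation}
When $\rho(x)=\rho(y)>0$, this just says that $|x-y|<\ell(x)$.

Let us check~\eqref{eq:thin}. If $\rho(x)=0$, the section of $D$ at $x$ is empty. Otherwise, let $(x,y)\in D$. We bound the minimum in~\eqref{eq:D} from above by $\rho(x)$, and the maximum from below, first by $\rho(x)$ and then by $\rho(y)$. This gives
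$$|x-y|<\ell(x)\qquad\text{and}\qquad\rho(y)\leq\rho(x)\left(\frac{\ell(x)}{|x-y|}\right)^{\frac\alpha\gamma}.$$
Since $d-\alpha/\gamma=d/\gamma>0$, we conclude that
$$\int_{\R^d}\1_D(x,y)\rho(y)\,\rd y\leq\rho(x)\int_{|z|<\ell(x)}\left(\frac{\ell(x)}{|z|}\right)^{\frac\alpha\gamma}\rd z=\gamma|B_1|\,\rho(x)\ell(x)^d=\frac14.$$

\medskip

\noindent\textbf{Step 3. The interaction energy.}
By symmetry, the double integral in~\eqref{eq:mean-field} is at most twice its part over $\{0<\rho(y)\leq\rho(x)\}$. On that set, the failure of~\eqref{eq:D} gives
$$\rho(y)\leq\rho(x)\min\left\{1,\frac{|x-y|}{\ell(x)}\right\}^\alpha.$$
The last factor cuts off the singularity of $w$ at the length $\ell(x)$. Indeed, by~\eqref{eq:w}, the first term on the right of~\eqref{eq:mean-field} is at most
\begin{equation}
3\kappa\int_{\R^d}\rho(x)^2\left(\int_{\R^d}\frac{\rd z}{1+|z|^s}+r_0^\alpha\int_{|z|<r_0}\frac{\rd z}{\max\{|z|,\ell(x)\}^\alpha}\right)\rd x.
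\label{eq:energy}
\end{equation}
In polar coordinates we find
\begin{equation}
\int_{\R^d}\frac{\rd z}{1+|z|^s}\leq\int_{\R^d}\frac{\rd z}{\max\{|z|,1\}^s}=\frac{s|B_1|}{s-d}
\label{eq:tail}
\end{equation}
and, recalling that $\ell(x)^{-d}=A\rho(x)$,
\begin{equation}
\int_{|z|<r_0}\frac{\rd z}{\max\{|z|,\ell(x)\}^\alpha}\leq
\begin{cases}
\dps\frac{\alpha|B_1|}{\alpha-d}\big(A\rho(x)\big)^{\frac\alpha d-1}&\text{for $\alpha>d$,}\\[0.4cm]
\dps|B_1|\Big(1+\big(\log Ar_0^d\rho(x)\big)_+\Big)&\text{for $\alpha=d$.}
\end{cases}
\label{eq:core}
\end{equation}
We insert these two bounds in~\eqref{eq:energy}, using $(\log Ar_0^d\rho)_+\leq(\log A)_++(\log r_0^d\rho)_+$ when $\alpha=d$. As $A$ depends only on $d$ and $\alpha$, the inequality~\eqref{eq:mean-field} gives~\eqref{eq:main} in both ensembles.\qed

\end{document}
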